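# An Elementary Proof of the Rate Formulas for Training-Based MIMO Systems with Residual Transmit RF Impairments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Matthaiou, Coldrey and Björnson gave closed-form ergodic rates for zero-forcing (ZF), maximum ratio combining (MRC) and minimum mean-squared error (MMSE) reception in multiple-input multiple-output (MIMO) systems with residual transmit radio-frequency impairments (RTRI). The difficult part of their theorem is the distribution of the MMSE signal-to-interference-plus-noise ratio (SINR), which they take from work based on hypergeometric functions of matrix argument. In this paper, we prove the theorem from first principles, for all antenna numbers. The key observation is that a certain determinant is affine in one variance. The SINR density therefore has only two unknown coefficients, and these are fixed inductively by the fact that a density integrates to one. No eigenvalue distribution is needed. Moreover, outage for each of the three receivers is described by a sum of independent integer variables, so the large-system theorem of the same authors follows from a law of large numbers. We correct one factor in each of the two theorems.

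## I. Introduction

Linear receivers make spatial multiplexing affordable in MIMO links. In practice they work with a channel estimated from pilots, and both pilots and data are distorted by the transmitter hardware. The authors in [1] analyzed these two effects jointly. Their main result, [1, Theorem 1], expresses the ergodic rates of ZF, MRC and MMSE receivers in closed form for any finite number of antennas. A second result, [1, Theorem 2], gives deterministic equivalents of the SINRs for large arrays.

The ZF and MRC cases rest on short, classical arguments [2], [3]. The MMSE case is deeper, and [1] settles it by quoting the distribution found by Gao, Smith and Clark [4]. That result, which also allows unequal interferer powers, starts from Khatri's theory of Gaussian quadratic forms [5] and reduces a hypergeometric function of matrix arguments to a ratio of polynomials; see the account in [6, Sec. III-A]. The later treatments [7], [8] write the SINR as a weighted sum whose weights depend on Wishart eigenvalues, and then average over those eigenvalues; see the account in [9]. The authors in [10] avoided the SINR distribution by writing the MMSE rate as a difference of two mutual informations. However, their identity concerns ideal hardware, and its evaluation uses determinantal formulas for Wishart matrices.

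Thus, the derivations known to us all rely on matrix-argument functions or on eigenvalue distributions. Our goal is to remove both. Specifically, we make the following contributions:

- We prove the required MMSE distribution in three short steps, using the Gaussian density, a Schur complement and one differentiation. The argument is the same whether there are more streams than receive antennas or fewer.
- We deduce all three rate formulas of [1] from a single scalar integral. The MRC and MMSE formulas come out exactly as printed in [1]. The printed ZF formula contains an extra factor, which we show must be removed.
- We obtain the deterministic equivalents of [1] from a fourth-moment bound. This replaces the trace lemma, the rank-one perturbation lemma and the Stieltjes transform, and it corrects the MMSE equivalent.

Section II fixes the model, and Section III states the SINR distributions and the rates. Large arrays are treated in Section IV, and Section V concludes. The proofs are in the appendices, with the main new argument in Appendix A.

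*Notation:* We write $(\cdot)^H$ for the conjugate transpose and $\|\cdot\|$ for the Euclidean norm. A vector or matrix is *standard Gaussian* if its entries are independent $\mathcal{CN}(0,1)$ variables. The symbol $\Pi(x)$ is a Poisson variable of mean $x$, conditionally on $x$ if $x$ is random. For $a,z>0$, Tricomi's function and the exponential integral are

$$
\Psi(a,c;z)=\frac1{\Gamma(a)}\int_0^\infty e^{-zt}t^{a-1}(1+t)^{c-a-1}dt,\qquad E_n(z)=\int_1^\infty e^{-zt}t^{-n}dt .
$$

In particular, $\Psi(1,1-k;z)=e^zE_{k+1}(z)$.

## II. Signal and System Models

We adopt the setting of [1]. A Rayleigh block-fading link has $N_t$ transmit antennas, $N_r$ receive antennas and signal-to-noise ratio $\rho>0$. Of the $T$ channel uses in a block, $T_p\ge N_t$ carry orthogonal pilots and $T_d=T-T_p$ carry data. The RTRI add Gaussian distortion of relative power $\delta^2>0$ to every transmitted symbol.

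Let $\bar{\mathbf H}\in\mathbb C^{N_r\times N_t}$ be the linear MMSE channel estimate, scaled to have entries of unit variance. On this scale, thermal noise and estimation error together have power

$$
c_0=\frac{N_t(\rho+\rho\delta^2+1+\epsilon)}{\rho\epsilon},\qquad \epsilon=\frac{\rho T_p}{N_t(\rho\delta^2+1)}. \tag{1}
$$

By symmetry, it suffices to study the first stream. Write $\bar{\mathbf H}=[\mathbf h\ \ \mathbf G]$, where $\mathbf G$ holds the $m=N_t-1$ interfering columns. The SINRs and the rate studied in [1] are

$$
\gamma_{\rm ZF}=\frac1{\delta^2+c_0[(\bar{\mathbf H}^H\bar{\mathbf H})^{-1}]_{1,1}}, \tag{2}
$$

$$
\gamma_{\rm MRC}=\frac{\|\mathbf h\|^4}{\|\mathbf G^H\mathbf h\|^2+\delta^2\|\bar{\mathbf H}^H\mathbf h\|^2+c_0\|\mathbf h\|^2}, \tag{3}
$$

$$
\gamma_{\rm MMSE}=\mathbf h^H\left(\mathbf G\mathbf G^H+\delta^2\bar{\mathbf H}\bar{\mathbf H}^H+c_0\mathbf I\right)^{-1}\mathbf h, \tag{4}
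$$

$$
R=C\,\mathbb E[\ln(1+\gamma)],\qquad C=\frac{T_dN_t}{T\ln 2}. \tag{5}
$$

ZF needs $N_r\ge N_t$. For the other two receivers, $N_r$ and $N_t$ are any positive integers.

*Remark 1:* Pilot distortion makes the true estimate non-Gaussian. The analysis in [1] replaces $\bar{\mathbf H}$ by a standard Gaussian matrix and supports this step by simulation, which is why its results are worded as approximations. Their mathematical content is the exact evaluation of (5), and of the limits of (2)–(4), for standard Gaussian $\bar{\mathbf H}$. We work under the same hypothesis throughout. Like [1], we give no bound on the error of this modeling step.

## III. Data Transmission

In this section, we first bring the three SINRs to a common form. We then state their distributions and the resulting rates.

### A. SINR Distributions

Define

$$
b=\frac{c_0}{1+\delta^2},\qquad \mathbf A=b\mathbf I+\mathbf G\mathbf G^H, \tag{6}
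$$

and let $\mathbf P$ be the projector onto the orthogonal complement of the columns of $\mathbf G$. For each receiver,

$$
\gamma=\frac{W}{1+\delta^2+\delta^2W}, \tag{7}
$$

where

$$
W_{\rm ZF}=\frac{\|\mathbf P\mathbf h\|^2}{b},\qquad W_{\rm MRC}=\frac{\|\mathbf h\|^4}{\mathbf h^H\mathbf A\mathbf h},\qquad W_{\rm MMSE}=\mathbf h^H\mathbf A^{-1}\mathbf h. \tag{8}
$$

Indeed, block inversion gives $[(\bar{\mathbf H}^H\bar{\mathbf H})^{-1}]_{1,1}=\|\mathbf P\mathbf h\|^{-2}$, which settles ZF. For the other cases, put $\mathbf B=(1+\delta^2)\mathbf A+\delta^2\mathbf h\mathbf h^H$. The denominator of (3) is $\mathbf h^H\mathbf B\mathbf h$, which settles MRC. Finally, (4) equals $\mathbf h^H\mathbf B^{-1}\mathbf h$, and $\mathbf B\mathbf A^{-1}\mathbf h=(1+\delta^2+\delta^2W_{\rm MMSE})\mathbf h$ settles MMSE. Equivalent reductions are made in [1].

**Proposition 1.** *For $w\ge0$,*

$$
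\Pr(W>w)=\Pr(K_w<N_r),\qquad K_w=\Pi(bw)+\xi_1+\dots+\xi_m, \tag{9}
$$

*where the summands are independent and each $\xi_i$ is*

- *equal to $1$, for ZF;*
- *geometric on $\{0,1,\dots\}$ with mean $w$, for MRC;*
- *Bernoulli with mean $w/(1+w)$, for MMSE.*

*Explicitly,*

$$
\Pr(W>w)=e^{-bw}\times\begin{cases}\displaystyle\sum_{k=0}^{N_r-N_t}\frac{(bw)^k}{k!}, & \text{ZF},\\[3mm] \displaystyle\sum_{k=0}^{N_r-1}\sum_{p=0}^k\frac{\alpha_{p,k}(bw)^k}{(1+w)^{m+p}}, & \text{MRC},\\[3mm] \displaystyle\sum_{k=0}^{N_r-1}\frac{\beta_k(bw)^k}{(1+w)^m}, & \text{MMSE},\end{cases} \tag{10}
$$

*where, with the convention $\binom{-1}{0}=1$,*

$$
\alpha_{p,k}=\binom{m+p-1}{p}\frac{b^{-p}}{(k-p)!},\qquad \beta_k=\sum_{p=\max(0,k-m)}^k\binom m{k-p}\frac{b^{p-k}}{p!}.
$$

*Proof:* See Appendix B. ∎

By (7), we always have $\gamma<1/\delta^2$. For a threshold $0\le x<1/\delta^2$, the event $\gamma>x$ is the event $W>w$ with

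$$
bw=\frac{c_0x}{1-\delta^2x},\qquad 1+w=\frac{1+x}{1-\delta^2x}.
$$

Hence (10) gives exactly the three distribution functions of [1, Proposition 1].

Equation (9) can be read as a budget of receive dimensions. The noise uses up $\Pi(bw)$ dimensions, the $i$th interferer uses up $\xi_i$, and the target is met when at least one dimension remains. The means $1$, $w$ and $w/(1+w)$ are the effective bandwidths that Tse and Hanly [11] found for these receivers in the large-system limit. A purely Poisson form of (9), for MMSE reception in a Poisson field of interferers, was deduced from the Gao–Smith–Clark formula in [6].

### B. Ergodic Achievable Rates

We can now state the main result.

**Theorem 1** (cf. [1, Theorem 1]). *The rates (5) are*

$$
R_{\rm ZF}=C\sum_{k=0}^{N_r-N_t}\left(e^{b}E_{k+1}(b)-e^{c_0/\delta^2}E_{k+1}\!\left(\frac{c_0}{\delta^2}\right)\right), \tag{11}
$$

$$
R_{\rm MRC}=C\sum_{k=0}^{N_r-1}\sum_{p=0}^k\alpha_{p,k}\,J_{k,N_t+p}, \tag{12}
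$$

$$
R_{\rm MMSE}=C\sum_{k=0}^{N_r-1}\beta_k\,J_{k,N_t}, \tag{13}
$$

*where*

$$
J_{k,n}=(-1)^n\delta^{2(n-1)}k!\left(\Psi\!\left(1,1-k;\frac{c_0}{\delta^2}\right)-\sum_{j=1}^n\left(-\frac b{\delta^2}\right)^{j-1}\Psi(j,j-k;b)\right). \tag{14}
$$

*Proof:* See Appendix C. ∎

After the change of index $j=n-i+1$, formulas (12) and (13) agree term by term with those of [1].

*Remark 2:* In [1], the $k$th term of (11) carries an additional factor $c_0^k$. Each term is positive by (22) below, so the printed formula is incorrect whenever $N_r>N_t$ and $c_0\ne1$. As a check, take $N_t=1$ and $N_r=2$, where the three receivers coincide. Then (11)–(13) all give $C(J_{0,1}+J_{1,1})$, whereas the printed ZF formula gives $C(J_{0,1}+c_0J_{1,1})$. The factor has no effect for $N_r=N_t$, the case in which [1] compares its rate formulas with simulations.

## IV. Extension to Large-Scale MIMO Systems

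For large arrays, the count $K_w$ concentrates around its mean. Let $\beta=N_r/N_t$, $c_1=c_0/N_t$ and $\mu(w)=\mathbb E[\xi_i]$. By (9), $W$ should then be close to the root $\bar w\ge0$ of

$$
\frac{c_1}{1+\delta^2}\,\bar w+\mu(\bar w)=\beta, \tag{15}
$$

which is the equal-power Tse–Hanly equation [11]. A similar passage from an exact outage formula to a large-antenna limit was made for Poisson networks in [12]. The following theorem makes the statement precise.

**Theorem 2** (cf. [1, Theorem 2]). *Fix $\rho$ and $\delta$. Let $N_t\to\infty$, with $N_r$ and $T_p\ge N_t$ depending on $N_t$ in such a way that $\beta$ stays bounded. For ZF, assume $\beta\ge1$. Then $\gamma-\bar\gamma\to0$ almost surely, where*

$$
\bar\gamma_{\rm ZF}=\frac{\beta-1}{\delta^2(\beta-1)+c_1},\qquad \bar\gamma_{\rm MRC}=\frac{\beta}{1+\delta^2+c_1+\delta^2\beta},\qquad \bar\gamma_{\rm MMSE}=\frac q{1+\delta^2q}, \tag{16}
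$$

*with*

$$
q=\frac1{2c_1}\left(-d+\sqrt{d^2+\frac{4\beta c_1}{1+\delta^2}}\right),\qquad d=\frac{c_1}{1+\delta^2}+1-\beta .
$$

*Proof:* See Appendix D. ∎

The theorem includes $\beta=1$ for ZF and $\beta<1$ for MRC and MMSE, which are excluded in [1].

*Remark 3:* The ZF and MRC equivalents agree with [1], while the MMSE equivalent is printed there as $q/(1+\delta^2+\delta^2q)$. That expression cannot be correct. As $c_1\to\infty$, it is asymptotic to $\beta/((1+\delta^2)c_1)$ and so falls below $\bar\gamma_{\rm MRC}\sim\beta/c_1$. However, $W_{\rm MMSE}\ge W_{\rm MRC}$ always holds, by the Cauchy–Schwarz inequality.

## V. Conclusions

We gave a self-contained proof of the rate formulas of [1] for linear receivers with RTRI. The MMSE distribution, previously obtained from matrix-argument functions or Wishart eigenvalues, followed from the affine dependence of a determinant on one variance. One scalar integral then produced all three rates, and a fourth-moment bound produced the deterministic equivalents. The derivation also corrected the finite-dimensional ZF rate and the large-system MMSE SINR.

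## Appendix A: Distribution of a Gaussian Quadratic Form

The following lemma is the equal-power case of the formula of [4].

**Lemma 1.** *Fix $b>0$ and an integer $m\ge0$, and write*

$$
\phi(w)=e^{bw}(1+w)^m=\sum_{k\ge0}a_kw^k .
$$

*For $N\ge1$, let $\mathbf h\in\mathbb C^N$ and $\mathbf G\in\mathbb C^{N\times m}$ be independent and standard Gaussian, and let $\mathbf A=b\mathbf I_N+\mathbf G\mathbf G^H$. Then, for $w\ge0$,*

$$
\Pr\left(\mathbf h^H\mathbf A^{-1}\mathbf h>w\right)=\frac{S(w)}{\phi(w)},\qquad S(w)=\sum_{k=0}^{N-1}a_kw^k. \tag{17}
$$

*Proof:* Put $D_N=\mathbb E[\det\mathbf A]/N!$ and $D_0=1$.

*Step 1: The density as an expectation.* The quadratic form equals $\|\mathbf u\|^2$, where $\mathbf u=\mathbf A^{-1/2}\mathbf h$. Given $\mathbf A$, the vector $\mathbf u$ is $\mathcal{CN}(\mathbf 0,\mathbf A^{-1})$. Its unconditional density is therefore $\pi^{-N}\mathbb E[\det\mathbf A\;e^{-\mathbf u^H\mathbf A\mathbf u}]$. The law of $\mathbf A$ is invariant under unitary conjugation, so this density depends only on $w=\|\mathbf u\|^2$, and we may evaluate it at $\mathbf u=(\sqrt w,0,\dots,0)^T$. Since the ball $\|\mathbf u\|^2\le w$ has volume $\pi^Nw^N/N!$, the density of $\|\mathbf u\|^2$ is

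$$
f_N(w)=\frac{w^{N-1}}{(N-1)!}\,\mathbb E\left[\det\mathbf A\;e^{-wA_{11}}\right]. \tag{18}
$$

*Step 2: The density has two terms.* Let $\mathbf g^H$ be the first row of $\mathbf G$, and let $\mathbf G'$ consist of the other rows. Then

$$
\mathbf A=\begin{pmatrix}b+\|\mathbf g\|^2&\mathbf r^H\\ \mathbf r&\mathbf A'\end{pmatrix},\qquad \mathbf r=\mathbf G'\mathbf g,\qquad \mathbf A'=b\mathbf I_{N-1}+\mathbf G'\mathbf G'^H .
$$

For $N=1$, the block $\mathbf A'$ is empty and $\det\mathbf A'=1$. With $t=1/(1+w)$, the weight in (18) combines with the density of $\mathbf g$ to give

$$
e^{-wA_{11}}\cdot\pi^{-m}e^{-\|\mathbf g\|^2}=\frac1{\phi(w)}\cdot(\pi t)^{-m}e^{-\|\mathbf g\|^2/t}.
$$

Thus, the effect of the weight is to divide by $\phi(w)$ and to replace $\mathbf g$ by $\sqrt t\,\mathbf g$. By the Schur complement formula, this replacement turns $\det\mathbf A$ into

$$
\det\mathbf A'\cdot\Big(b+t\big(\|\mathbf g\|^2-\mathbf r^H\mathbf A'^{-1}\mathbf r\big)\Big)=t\det\mathbf A+(1-t)\,b\det\mathbf A' .
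$$

The right side has expectation $tN!D_N+(1-t)b(N-1)!D_{N-1}$. Hence

$$
f_N(w)=\frac{ND_Nw^{N-1}+bD_{N-1}w^N}{(1+w)\phi(w)}. \tag{19}
$$

*Step 3: Normalization fixes the coefficients.* Since $(1+w)\phi'=(b+m+bw)\phi$, we have

$$
-\left(\frac S\phi\right)'=\frac{Q}{(1+w)\phi},\qquad Q=(b+m+bw)S-(1+w)S' .
$$

Here $Q$ is a polynomial with leading term $ba_{N-1}w^N$. It is unchanged if $S$ is replaced by $S-\phi=-a_Nw^N+O(w^{N+1})$, so $Q=Na_Nw^{N-1}+O(w^N)$ as $w\to0$. Therefore

$$
-\left(\frac S\phi\right)'=\frac{Na_Nw^{N-1}+ba_{N-1}w^N}{(1+w)\phi(w)}. \tag{20}
$$

Both (19) and (20) integrate to one over $(0,\infty)$, because $f_N$ is a density and $S/\phi$ goes from $1$ to $0$. If $D_{N-1}=a_{N-1}$, their difference is $D_N-a_N$ times a positive function, which forces $D_N=a_N$. Since $D_0=a_0=1$, induction shows that (19) and (20) coincide for every $N$. Integrating from $w$ to $\infty$ gives (17). ∎

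*Remark 4:* Step 1 is the classical Gaussian-mixture computation behind the multivariate $t$ distribution. The rescaling of one coordinate by $1/(1+w)$ is also visible in the Khatri-type density quoted in [6]. The part that we have not found in earlier work is the combination of the affine identity in Step 2 with the normalization in Step 3, which makes it unnecessary to evaluate the matrix average. The by-product $D_N=a_N$ is the well-known Laguerre formula for the mean characteristic polynomial of a Wishart matrix.

## Appendix B: Proof of Proposition 1

Let $Z_n$ be a sum of $n$ independent exponential variables of mean one. This is the law of the squared norm of a standard Gaussian vector in $\mathbb C^n$. It is also the law of the $n$th arrival time of a unit-rate Poisson process, so

$$
\Pr(Z_n>x)=\Pr(\Pi(x)<n). \tag{21}
$$

The ZF and MRC arguments below are those of [2] and [3], expressed through (21).

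### A. ZF Receivers

The projector $\mathbf P$ is independent of $\mathbf h$ and almost surely has rank $N_r-m$. Hence $\|\mathbf P\mathbf h\|^2$ is distributed as $Z_{N_r-m}$, and (21) gives $\Pr(W>w)=\Pr(\Pi(bw)+m<N_r)$. This is (9), and summing the Poisson probabilities gives (10).

### B. MRC Receivers

We have $W=\|\mathbf h\|^2/(b+Y)$ with $Y=\|\mathbf G^H\mathbf h\|^2/\|\mathbf h\|^2$. Given $\mathbf h$, the vector $\mathbf G^H\mathbf h/\|\mathbf h\|$ is standard Gaussian. Thus $Y$ is distributed as $Z_m$ and is independent of $\mathbf h$. Conditioning on $Y$ and using (21), we get

$$
\Pr(W>w)=\Pr\big(\Pi(bw)+\Pi(wY)<N_r\big),
$$

with independent summands. The second summand has generating function $\mathbb E[e^{wY(z-1)}]=(1+w-wz)^{-m}$. This is the generating function of a sum of $m$ independent geometric variables of mean $w$, which proves (9). Expanding it by the binomial series yields

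$$
\Pr(K_w=k)=\sum_{p=0}^k\frac{e^{-bw}(bw)^{k-p}}{(k-p)!}\binom{m+p-1}p\frac{w^p}{(1+w)^{m+p}},
$$

and summing over $k<N_r$ gives (10).

### C. MMSE Receivers

Multiplying the series of $e^{bw}$ and $(1+w)^m$ gives $a_k=b^k\beta_k$. Hence (10) is Lemma 1 with $N=N_r$. Moreover, $a_kw^k/\phi(w)$ is the coefficient of $z^k$ in

$$
\frac{\phi(zw)}{\phi(w)}=e^{bw(z-1)}\left(\frac{1+wz}{1+w}\right)^m=\mathbb E\left[z^{K_w}\right],
$$

which proves (9). ∎

## Appendix C: Proof of Theorem 1

As in [1], we integrate the tail probability and use partial fractions. Here one computation serves all three receivers. By (7), $\ln(1+\gamma)$ vanishes at $W=0$, and its derivative in $W$ is $1/((1+W)(1+\delta^2+\delta^2W))$. Tonelli's theorem then gives

$$
R=C\int_0^\infty\frac{\Pr(W>w)}{(1+w)(1+\delta^2+\delta^2w)}\,dw .
$$

We claim that, for integers $k\ge0$ and $n\ge1$,

$$
\int_0^\infty\frac{e^{-bw}(bw)^k}{(1+w)^n(1+\delta^2+\delta^2w)}\,dw=J_{k,n}. \tag{22}
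$$

Given the claim, inserting (10) yields (12), (13) and $R_{\rm ZF}=C\sum_{k=0}^{N_r-N_t}J_{k,1}/k!$. The last expression is (11), because $\Psi(1,1-k;z)=e^zE_{k+1}(z)$.

To prove (22), put $y=1+w$. Summing a finite geometric series shows that

$$
\frac1{y^n(1+\delta^2y)}=\frac{(-\delta^2)^n}{1+\delta^2y}+\sum_{j=1}^n\frac{(-\delta^2)^{n-j}}{y^j}.
$$

Now substitute $x=bw$, so that $by=x+b$ and $b(1+\delta^2y)=\delta^2x+c_0$. The left side of (22) becomes

$$
(-1)^n\delta^{2(n-1)}\int_0^\infty e^{-x}x^k\left(\frac1{x+c_0/\delta^2}-\sum_{j=1}^n\frac{(-b/\delta^2)^{j-1}}{(x+b)^j}\right)dx. \tag{23}
$$

For $z>0$ and $j\ge1$, write $(x+z)^{-j}=\frac1{\Gamma(j)}\int_0^\infty t^{j-1}e^{-t(x+z)}dt$ and integrate over $x$ first. This gives

$$
\int_0^\infty\frac{e^{-x}x^k}{(x+z)^j}\,dx=\frac{k!}{\Gamma(j)}\int_0^\infty\frac{e^{-zt}t^{j-1}}{(1+t)^{k+1}}\,dt=k!\,\Psi(j,j-k;z).
$$

Applying this to each term of (23) gives (14). ∎

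## Appendix D: Proof of Theorem 2

Put $b_1=b/N_t=c_1/(1+\delta^2)$. Since $T_p\ge N_t$, we have $\epsilon\ge\rho/(\rho\delta^2+1)$. By (1), $b_1$ therefore stays in a compact subset of $(0,\infty)$. The function $\mu$ is continuous, nonnegative and nondecreasing, with $\mu(0)\le\beta$. Hence (15) has a unique root $\bar w\ge0$, and $\bar w\le\beta/b_1$ stays bounded.

Fix $\eta>0$. From $\mathbb E[K_w]=N_t(b_1w+\mu(w))-\mu(w)$ and (15), we obtain

$$
\mathbb E[K_{\bar w+\eta}]\ge N_r+N_tb_1\eta-O(1),\qquad \mathbb E[K_{\bar w-\eta}]\le N_r-N_tb_1\eta .
$$

The second inequality is used only when $\bar w\ge\eta$, since otherwise $W\le\bar w-\eta$ is impossible.

Split $\Pi(bw)$ into $N_t$ independent Poisson variables of mean $b_1w$. For bounded $w$, the count $K_w$ is then a sum of $2N_t-1$ independent variables with uniformly bounded fourth moments. Consequently, $\mathbb E[(K_w-\mathbb E[K_w])^4]=O(N_t^2)$. By (9) and Markov's inequality,

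$$
\Pr(W>\bar w+\eta)=\Pr(K_{\bar w+\eta}<N_r)=O(N_t^{-2}),
$$

$$
\Pr(W\le\bar w-\eta)=\Pr(K_{\bar w-\eta}\ge N_r)=O(N_t^{-2}).
$$

These bounds are summable, so the Borel–Cantelli lemma gives $W-\bar w\to0$ almost surely. The map (7) is 1-Lipschitz on $[0,\infty)$, and hence $\gamma-\bar w/(1+\delta^2+\delta^2\bar w)\to0$ almost surely.

It remains to solve (15). For ZF, $\bar w=(\beta-1)/b_1$. For MRC, $\bar w=\beta/(1+b_1)$. For MMSE, (15) reads $b_1\bar w^2+d\bar w-\beta=0$, whose positive root is $\bar w=(1+\delta^2)q$. Substituting these values into (7) gives (16). ∎
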